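# Guaranteed and viscosity-robust a posteriori error estimation for the optimal control of the generalized Oseen equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study conforming, possibly stabilized, approximations of a control-constrained optimal control problem for the generalized Oseen equations. We prove a guaranteed error bound that needs no inf–sup constant. For a positive reaction coefficient, its coefficients stay bounded as the viscosity $\varepsilon$ tends to zero. The error norm contains the dual norm of the convective derivative plus the pressure gradient. For a stabilized $\mathbb P_1$–$\mathbb P_0$ scheme, the estimator is fully computable and locally efficient uniformly in $\varepsilon$, for every convection field. For standard inf–sup stable and SUPG/PSPG schemes, the same holds if the convection field vanishes on the boundary. Otherwise the upper and lower bounds differ by a factor $O(\varepsilon^{-1/4})$, and we prove that in general no local estimator does better.

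## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope. Let $f,y_\Omega\in L^2(\Omega)^d$ and $\vartheta>0$. This paper concerns error control, at small viscosity, for the problem
$$\min\ \tfrac12\|y-y_\Omega\|^2_{L^2(\Omega)}+\tfrac\vartheta2\|u\|_{L^2(\Omega)}^2 \tag{1.1}$$
subject to the generalized Oseen equations
$$-\varepsilon\Delta y+c\cdot\nabla y+\kappa y+\nabla p=f+u,\quad \nabla\cdot y=0\ \text{ in }\Omega,\qquad y=0\ \text{ on }\partial\Omega, \tag{1.2}$$
and the componentwise constraints $\mathsf a\le u\le\mathsf b$. Here $\mathsf a<\mathsf b$ lie in $\mathbb R^d$, $\varepsilon>0$, $\kappa\ge0$, and $c\in W^{1,\infty}(\Omega)^d$ is solenoidal.

Allendes, Otárola and Rankin [2, Theorem 5.1] proved a guaranteed upper bound for the error of conforming approximations of this problem. Their bound is computable only if a lower bound for the inf–sup constant is known. It also deteriorates as $\varepsilon\to0$: when $\kappa>0$, $c\ne0$ and the pressure is part of the error, it overestimates by at least a multiple of $\varepsilon^{-1/2}$, whatever the data (Remark 6.4).

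For scalar equations, robustness in $\varepsilon$ is obtained by adding the dual norm of the convective derivative to the error [18]. For (1.2) there is a second obstacle. Discrete velocities are usually not solenoidal, and convection can amplify the effect of their divergence. We determine this effect exactly (Lemma 5.1) and bound it sharply (Theorem 5.5).

Call the ratio between the constants of the upper and lower error bounds the *gap*. For fixed $\kappa>0$, $\vartheta$ and $c$, we prove the following.

1. A guaranteed bound holds with explicit coefficients that are bounded independently of $\varepsilon$ (Theorem 5.3). The inf–sup constant is needed only to deduce $L^2$ bounds for the pressures.
2. For the scheme of [2, §6] and every $c$, the bound is fully computable and locally efficient with gap $O(1)$ (Theorems 6.1–6.3).
3. For Taylor–Hood, MINI, $\mathbb P_2$–$\mathbb P_0$ and SUPG/PSPG schemes, the same is true if $c=0$ on $\partial\Omega$. For general $c$ the gap is $O(\varepsilon^{-1/4})$.
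4. For the $\mathbb P_2$–$\mathbb P_0$ scheme with an inflow boundary, every local estimator has a gap of order at least $\varepsilon^{-1/4}$ (Theorem 7.3). The scalar robustness theory therefore does not extend to all conforming schemes.

The results have limits. The lower bounds refer to our norm, which is stronger than that of [2], and they contain the usual oscillation terms. The constants depend on $\vartheta$. For $\kappa=0$ the bounds remain valid, but we do not obtain uniformity in $\varepsilon$. The constant in the $O(\varepsilon^{-1/4})$ bound is not explicit; the fully explicit version has gap $O(\varepsilon^{-1/2})$.

Sections 2–4 fix the notation, the optimality system and the discretization, and discuss earlier work. Section 5 contains the general analysis. Section 6 constructs computable estimators, and Section 7 proves sharpness by examples.

## 2. Preliminaries

### 2.1. Notation

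We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm. A set in the subscript restricts the integration to that set. Let $V=H_0^1(\Omega)^d$, $V_0=\{v\in V:\nabla\cdot v=0\}$, $Q=L^2_0(\Omega)$, and
$$(\xi,\zeta)_V=\varepsilon(\nabla\xi,\nabla\zeta)+\kappa(\xi,\zeta).$$
The norm dual to $\|\cdot\|_V$ is $\|\cdot\|_*$. It is written $\|\cdot\|_{*,\omega}$ when the test functions are restricted to $H_0^1(\omega)^d$. We set $1/\kappa=\infty$ if $\kappa=0$.

The mesh $\mathcal T$ is conforming, simplicial and shape regular. A vertex $i$ has hat function $\lambda_i$ and star $\omega_i$. An interior face $\gamma$ has patch $\omega_\gamma=K^+\cup K^-$, unit normal $n_\gamma$ pointing out of $K^+$, and jump $[v]=v^+-v^-$. Diameters are denoted by $h_K$ and $h_\gamma$. We put
$$m_K=\min\{h_K/\sqrt\varepsilon,\,1/\sqrt\kappa\}$$
and define $m_\gamma$ in the same way. Constants hidden in $\lesssim$ never depend on $\varepsilon$ or on the mesh size.

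### 2.2. Inequalities

Let $C_P$ be a constant with $\|\xi\|\le C_P\|\nabla\xi\|$ on $V$, and set $C_\Omega=\min\{C_P/\sqrt\varepsilon,1/\sqrt\kappa\}$. Then, for $\xi,\zeta\in V$ and $g\in L^2(\Omega)^d$,
$$\|\xi\|\le C_\Omega\|\xi\|_V,\qquad \|g\|_*\le C_\Omega\|g\|,\qquad (c\cdot\nabla\xi,\zeta)=-(\xi,c\cdot\nabla\zeta). \tag{2.1}$$
We measure velocity–pressure pairs in the norm
$$\|(\xi,\phi)\|_X^2=\|\xi\|_V^2+\|c\cdot\nabla\xi+\nabla\phi\|_*^2 .$$

Let $\beta>0$ satisfy $\beta\|\phi\|\le\sup_{\zeta\in V}(\phi,\nabla\cdot\zeta)/\|\nabla\zeta\|$ on $Q$. Since
$$\langle\nabla\phi,\zeta\rangle=\langle c\cdot\nabla\xi+\nabla\phi,\zeta\rangle+(\xi,c\cdot\nabla\zeta),$$
we obtain
$$\|\phi\|\le C_{\rm pr}\|(\xi,\phi)\|_X,\qquad C_{\rm pr}=\beta^{-1}\big(\varepsilon+\kappa C_P^2+\|c\|_\infty^2C_\Omega^2\big)^{1/2}. \tag{2.2}$$
If $\kappa>0$, both $C_\Omega$ and $C_{\rm pr}$ stay bounded as $\varepsilon\to0$.

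## 3. Optimal control problem

For $(\xi,\phi)\in V\times Q$ define the functionals
$$\mathcal L^\pm(\xi,\phi)=(\xi,\cdot)_V\pm(c\cdot\nabla\xi+\nabla\phi)\in V^*.$$
By the Lax–Milgram and de Rham theorems, $\mathcal L^\pm$ maps $V_0\times Q$ bijectively onto $V^*$.

Let $\Pi$ be the $L^2$ projection onto the set $U_{ad}$ of admissible controls. The unique solution of (1.1)–(1.2) is characterized by $\bar y,\bar w\in V_0$, $\bar p,\bar q\in Q$ and
$$\mathcal L^+(\bar y,\bar p)=f+\bar u,\qquad \mathcal L^-(\bar w,\bar q)=\bar y-y_\Omega,\qquad \bar u=\Pi(-\bar w/\vartheta); \tag{3.1}$$
see [2, §3].

Let $S:L^2(\Omega)^d\to L^2(\Omega)^d$ map a right-hand side to the solenoidal velocity determined by $\mathcal L^+$. Its adjoint $S^*$ is the corresponding map for $\mathcal L^-$. By (2.1), $\|S\|\le C_\Omega^2$.

## 4. Finite element discretization

We use the framework of [2, §4]. Let $V(\mathcal T)\subset V$, $Q(\mathcal T)\subset Q$ and $U_{ad}(\mathcal T)\subset U_{ad}$. For an approximation $(y_h,p_h,w_h,q_h,u_h)$, define the residuals
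$$R_y=f+u_h-\mathcal L^+(y_h,p_h),\qquad R_w=y_h-y_\Omega-\mathcal L^-(w_h,q_h).$$
The discrete problem requires
$$\begin{aligned}
\langle R_y,\xi\rangle&=\mathcal S(\xi),&\quad(\nabla\cdot y_h,\phi)+\mathcal H(\phi)&=0,\\
\langle R_w,\xi\rangle&=\mathcal Q(\xi),&\quad(\nabla\cdot w_h,\phi)+\mathcal K(\phi)&=0,
\end{aligned}\qquad (w_h+\vartheta u_h,u-u_h)\ge0, \tag{4.1}$$
for all $(\xi,\phi,u)\in V(\mathcal T)\times Q(\mathcal T)\times U_{ad}(\mathcal T)$. The stabilization terms $\mathcal S,\mathcal H,\mathcal Q,\mathcal K$ depend on the discrete solution, which we assume to exist.

We now review the closest results. Abstract a posteriori frameworks for constrained control were given by Kohls, Rösch and Siebert [12] and by Gaspoz, Kreuzer, Veeser and Wollner [8]. The latter improve the dependence on $\vartheta$, which is not our subject. Both inherit the conditioning of the state operator in the chosen norms.

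Robust estimates for scalar convection–diffusion are due to Verfürth [18] and to Tobiska and Verfürth [15]. They were carried over to scalar control problems in [3].

For the Oseen equations without control, Berrone [6] studied how the effectivity depends on the coefficients. Khan and Kanschat [10] obtained robust estimates for exactly solenoidal discontinuous Galerkin methods. Afzal, Ahmed and John [1] treat conforming stabilized methods, under hypotheses that compare interpolation errors with the unknown error. We need no such hypotheses. We know of no earlier two-sided robust estimate for the control of (1.2).

Certified values of $\beta$ for polygons and rectangular polyhedra were recently computed by Liu [13]. For the Stokes equations, Kim [11] avoided the global inf–sup constant by localization.

## 5. A posteriori error analysis

In this section the approximation may be any element of $V\times Q\times V\times Q\times U_{ad}$. We write $e_y=\bar y-y_h$, define $e_p,e_w,e_q,e_u$ likewise, and set
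$$\mathcal E^2=\|(e_y,e_p)\|_X^2+\|(e_w,e_q)\|_X^2+\|e_u\|^2 .$$
The error measure of [2], with a weight $\varrho\ge0$, is
$$\mathcal E_\varrho^2=\|e_y\|_V^2+\|e_w\|_V^2+\|e_u\|^2+\varrho(\|e_p\|^2+\|e_q\|^2).$$
By (2.2), $\mathcal E_\varrho^2\le(1+\varrho C_{\rm pr}^2)\mathcal E^2$.

### 5.1. The divergence defect

For $\xi\in V$ define
$$N(\xi)=\sup_{v\in V_0\setminus\{0\}}\frac{(c\cdot\nabla\xi,v)}{\|v\|_V},\qquad D(\xi)^2=\inf_{z\in\xi+V_0}\big(\|z\|_V^2+N(z)^2\big). \tag{5.1}$$
The seminorm $D$ depends only on $\nabla\cdot\xi$. Every field with the same divergence as $\xi$ gives an upper bound for it.

**Lemma 5.1 (meaning of the defect).** *For either sign, let $e\in\xi+V_0$ satisfy $(e,v)_V\pm(c\cdot\nabla e,v)=0$ for all $v\in V_0$. Then $\|e\|_V=D(\xi)$.*

*Proof.* Let $z=e-v$ with $v\in V_0$. Since $(c\cdot\nabla v,v)=0$,
$$\|z\|_V^2=\|e\|_V^2\pm2(c\cdot\nabla z,v)+\|v\|_V^2 .$$
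Hence $\|z\|_V^2+N(z)^2\ge\|e\|_V^2+(N(z)-\|v\|_V)^2$.

By the Lax–Milgram theorem we can choose $v\in V_0$ with $(v,\cdot)_V=\mp(c\cdot\nabla(e-v),\cdot)$ on $V_0$. Then $N(z)=\|v\|_V$ and $\pm(c\cdot\nabla z,v)=-\|v\|_V^2$. For this choice $\|z\|_V^2+N(z)^2=\|e\|_V^2$. ∎

**Lemma 5.2 (parameter-free stability).** *Let $(e,\phi)\in V\times Q$ and $R=\mathcal L^\pm(e,\phi)$. Then*
$$\max\big\{\|R\|_*/\sqrt2,\ D(e)\big\}\le\|(e,\phi)\|_X\le\|R\|_*+\sqrt2\,D(e).$$

*Proof.* The first inequality follows from the triangle inequality and from $N(e)\le\|c\cdot\nabla e+\nabla\phi\|_*$.

For the second, let $(e_0,\phi_0)\in V_0\times Q$ solve $\mathcal L^\pm(e_0,\phi_0)=R$. We have $\langle c\cdot\nabla e_0+\nabla\phi_0,e_0\rangle=0$. The two summands of $\mathcal L^\pm(e_0,\phi_0)$ are therefore orthogonal in $V^*$, and $\|(e_0,\phi_0)\|_X=\|R\|_*$.

The remainder $(e_1,\phi_1)=(e-e_0,\phi-\phi_0)$ satisfies $\mathcal L^\pm(e_1,\phi_1)=0$. Thus $\|c\cdot\nabla e_1+\nabla\phi_1\|_*=\|e_1\|_V$, which equals $D(e)$ by Lemma 5.1. ∎

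### 5.2. Reliability analysis

Section 6 provides computable quantities that satisfy the following two assumptions.

**Assumption 1.** $\|R_y\|_*\le\rho_y$ and $\|R_w\|_*\le\rho_w$.

**Assumption 2.** $D(y_h)\le\delta_y$ and $D(w_h)\le\delta_w$.

Let $\tilde u=\Pi(-w_h/\vartheta)$ and
$$\eta_y=\rho_y+\sqrt2\,\delta_y,\qquad\eta_w=\rho_w+\sqrt2\,\delta_w,\qquad\eta_u=\|\tilde u-u_h\|.$$
With $\mu=\min\{1/(2\sqrt\vartheta),\,C_\Omega^2/\vartheta\}$, define
$$\begin{aligned}
\Upsilon_u&=\mu C_\Omega\eta_y+\vartheta^{-1}C_\Omega\eta_w+(1+\mu C_\Omega^2)\eta_u,\\
\Upsilon_y&=\eta_y+C_\Omega\Upsilon_u,\\
\Upsilon_w&=C_\Omega^2\eta_y+(1+\mu C_\Omega^2)\eta_w+C_\Omega^3\eta_u,
\end{aligned}$$
and $\Upsilon^2=\Upsilon_y^2+\Upsilon_w^2+\Upsilon_u^2$.

**Theorem 5.3 (global reliability).** *Under Assumptions 1 and 2,*
$$\|(e_y,e_p)\|_X\le\Upsilon_y,\qquad\|(e_w,e_q)\|_X\le\Upsilon_w,\qquad\|e_u\|\le\Upsilon_u .$$
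*In particular, $\mathcal E\le\Upsilon$ and $\mathcal E_\varrho\le(1+\varrho C_{\rm pr}^2)^{1/2}\,\Upsilon$.*

*Proof.* **Step 1.** As in [2], let $(\hat y,\hat p)$ and $(\hat w,\hat q)$ in $V_0\times Q$ solve
$$\mathcal L^+(\hat y,\hat p)=f+u_h,\qquad\mathcal L^-(\hat w,\hat q)=y_h-y_\Omega.$$
Lemma 5.2 and (2.1) give
$$\begin{aligned}
\|(\hat y-y_h,\hat p-p_h)\|_X&\le\eta_y,&\qquad\|(\bar y-\hat y,\bar p-\hat p)\|_X&\le C_\Omega\|e_u\|,\\
\|(\hat w-w_h,\hat q-q_h)\|_X&\le\eta_w,&\qquad\|(\bar w-\hat w,\bar q-\hat q)\|_X&\le C_\Omega\|e_y\|.
\end{aligned}\tag{5.2}$$
It remains to bound $\|e_u\|$ and $\|e_y\|$.

**Step 2.** Put $\sigma=\bar u-\tilde u$, $t_y=\hat y-y_h+S(\tilde u-u_h)$ and $t_w=\hat w-w_h$. Then
$$e_y=t_y+S\sigma,\qquad e_w=t_w+S^*e_y,$$
and
$$\|t_y\|\le C_\Omega\eta_y+C_\Omega^2\eta_u,\qquad\|t_w\|\le C_\Omega\eta_w .$$
Adding the variational inequalities that characterize $\bar u$ and $\tilde u$ gives $\vartheta\|\sigma\|^2\le-(e_w,\sigma)$. Therefore
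$$\vartheta\|\sigma\|^2+(e_y,S\sigma)\le\|t_w\|\|\sigma\|. \tag{5.3}$$
Moreover,
$$-(e_y,S\sigma)=-(t_y,S\sigma)-\|S\sigma\|^2\le\min\big\{\|t_y\|^2/4,\ C_\Omega^2\|t_y\|\|\sigma\|\big\}.$$
It follows that $\|\sigma\|\le\vartheta^{-1}\|t_w\|+\mu\|t_y\|$. Hence $\|e_u\|\le\|\sigma\|+\eta_u\le\Upsilon_u$.

**Step 3.** Suppose that $x:=\|e_y\|-\|t_y\|>0$. Then $(e_y,S\sigma)=(e_y,e_y-t_y)\ge x^2$. By (5.3), $x^2\le\|t_w\|^2/(4\vartheta)$ and $\|\sigma\|\le\|t_w\|/\vartheta$. The latter gives $x\le\|S\sigma\|\le C_\Omega^2\|t_w\|/\vartheta$.

In all cases, therefore, $\|e_y\|\le\|t_y\|+\mu\|t_w\|$. Inserting the two bounds into (5.2) finishes the proof. ∎

Steps 2 and 3 use $\eta_y$ and $\eta_w$ only as bounds for $\|\hat y-y_h\|_V$ and $\|\hat w-w_h\|_V$. Together with (5.2) and (2.2), they also prove [2, Theorem 5.1] under its own assumptions, with constants that are bounded as $\varepsilon\to0$ when $\kappa>0$.

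### 5.3. Efficiency analysis

**Theorem 5.4 (global efficiency).** *If Assumptions 1 and 2 hold with equality, then $\Upsilon\lesssim\mathcal E$. The constant depends only on upper bounds for $C_\Omega$ and $\vartheta^{-1}$.*

*Proof.* By (3.1),
$$R_y=\mathcal L^+(e_y,e_p)-e_u,\qquad R_w=\mathcal L^-(e_w,e_q)-e_y. \tag{5.4}$$
Also $D(y_h)=D(e_y)$ and $D(w_h)=D(e_w)$. Lemma 5.2 and (2.1) now bound $\eta_y$ and $\eta_w$. Since $\Pi$ acts pointwise and is nonexpansive,
$$|\tilde u-u_h|\le|e_u|+\vartheta^{-1}|e_w|\quad\text{a.e. in }\Omega, \tag{5.5}$$
which bounds $\eta_u$. ∎

### 5.4. The size of the defect

We compare $D$ with the distance to $V_0$, which does not involve $c$. Let
$$G=\sup_{\xi\in V\setminus V_0}\frac{D(\xi)}{\inf_{v\in V_0}\|\xi-v\|_V}\ \ge1 .$$
Let $L$ be the essential supremum of the operator norm of $\nabla c$, and let $c_\partial=\max_{\partial\Omega}|c|$. Define
$$\mathrm{Pe}=\frac{\|c\|_\infty C_\Omega}{\sqrt\varepsilon},\qquad \mathrm{Pe}_\partial=\frac{c_\partial C_\Omega}{\sqrt\varepsilon},\qquad\Lambda=LC_\Omega^2\le L/\kappa .$$
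The analysis in [2] uses the factor $1+\mathrm{Pe}$ in place of $G$.

**Theorem 5.5 (amplification by convection).**

(a) $G^2\le1+\min\{\mathrm{Pe},\,3\Lambda+\mathrm{Pe}_\partial\}^2$.

(b) *$G\le C_\star\big(1+\Lambda+\mathrm{Pe}_\partial^{1/2}\big)$, where $C_\star$ depends only on $\Omega$ and $C_P$.*

In particular, if $c=0$ on $\partial\Omega$ and $\kappa>0$, then $G^2\le1+9L^2/\kappa^2$ for every domain and every viscosity.

The proof needs two lemmas. When $d=2$ we regard fields as three-dimensional and independent of $x_3$. Recall that $\|\operatorname{curl}\xi\|\le\|\nabla\xi\|$ for $H^1_0$ fields. Let $c_1$ be the pointwise projection of $c$ onto the closed ball of radius $c_\partial$ about the origin.

**Lemma 5.6 (vorticity estimate).** *Let $k\ge0$, and let $z\in V$ satisfy $(\nabla z,\nabla v)+k(z,v)=0$ for all $v\in V_0$. Then $W=\operatorname{curl}z$ satisfies*
$$|(c\cdot\nabla z,v)|\le3L\|z\|\|v\|+|(W,c_1\times v)|\qquad\forall v\in V_0 .$$

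*Proof.* Testing with curls of smooth compactly supported fields gives $-\Delta W+kW=0$. Hence $W$ is smooth in $\Omega$.

For $t>0$ let $\chi=(|c|-c_\partial-t)_+$. This function has compact support in $\Omega$, and $|\nabla\chi|\le L$. Testing the equation for $W$ with $\chi^4W$ gives
$$\|\nabla(\chi^2W)\|^2+k\|\chi^2W\|^2=\big\||\nabla(\chi^2)|\,W\big\|^2\le4L^2\|\chi W\|^2 .$$
Consequently
$$\|\chi W\|^2=(z,\operatorname{curl}(\chi^2W))\le2L\|z\|\|\chi W\|.$$
Letting $t\to0$ yields $\big\||c-c_1|\,W\big\|\le2L\|z\|$.

Finally, $c\cdot\nabla z=W\times c+\nabla(c\cdot z)-\sum_jz_j\nabla c_j$. For $v\in V_0$ we thus have
$$(c\cdot\nabla z,v)=(W,c_1\times v)+(W,(c-c_1)\times v)-(z,v\cdot\nabla c),$$
and the claim follows. ∎

Let $H$ be the space of fields in $L^2(\Omega)^d$ whose extension by zero is solenoidal in $\mathbb R^d$. Let $\mathsf P$ be the $L^2$-orthogonal projection onto $H$. The next proof combines Savaré's translation argument [14] with the mollifiers of Ern and Guermond [7]. In the rest of this section, hidden constants depend only on $\Omega$ and $C_P$.

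**Lemma 5.7 (boundary corrector).** *There is $s_0=s_0(\Omega)>0$ such that, for all $\xi\in V$ and $0<s\le s_0$, some $v\in V_0$ satisfies*
$$\|\mathsf P\xi-v\|^2+s^2\|\nabla v\|^2\lesssim s\|\xi\|\|\nabla\xi\| .$$

*Proof.* A Lipschitz domain has a smooth outward transversal field [7]. After scaling it, we obtain $\theta\in C_c^\infty(\mathbb R^d)^d$ and $s_0>0$ with the following property. For $s\le s_0$ and $|b|\le1$, the map
$$F_b(x)=x+s(\theta(x)+b)$$
is a diffeomorphism of $\mathbb R^d$ that sends $\mathbb R^d\setminus\Omega$ into itself. We also take $s_0\|\nabla\theta\|_\infty\le1/2$.

Extend all fields by zero. Let $A$ be the adjugate of $I+s\nabla\theta$, so that $|A-I|+|\nabla A|\lesssim s$. The Piola transform $T_bu=A\,(u\circ F_b)$ maps $H$ into $H$, and $\|T_bu\|^2-\|u\|^2\lesssim s\|u\|^2$. Its adjoint is
$$T_b^*\xi=\big((I+s\nabla\theta)^{-T}\xi\big)\circ F_b^{-1}.$$
Integration along the segments $[x,F_b(x)]$ and the Poincaré inequality give $\|T_b^*\xi-\xi\|\lesssim s\|\nabla\xi\|$.

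Take $u=\mathsf P\xi$. Since $T_bu-u\in H$, we have $(u,T_bu-u)=(\xi,T_bu-u)$. Therefore
$$\|T_bu-u\|^2=\|T_bu\|^2-\|u\|^2-2(T_b^*\xi-\xi,u)\lesssim s\|\xi\|\|\nabla\xi\|. \tag{5.6}$$

Let $\varphi$ be a standard mollifier on the unit ball, and set $v=\int\varphi(b)\,T_bu\,db$. This field is smooth and solenoidal and vanishes outside $\Omega$. Hence $v\in V_0$, and (5.6) bounds $\|v-u\|$. Moving the derivative onto $\varphi$ and using $\int\nabla\varphi=0$, we find
$$s\|\nabla v\|\lesssim\Big\|\int(T_bu-u)\otimes\nabla\varphi(b)\,db\Big\|+s^2\|u\| .$$
A second use of (5.6) completes the proof. ∎

*Proof of Theorem 5.5.* (a) Let $z$ be the element of $\xi+V_0$ with least $V$-norm. By (2.1), $N(z)\le\mathrm{Pe}\,\|z\|_V$. Lemma 5.6 applies with $k=\kappa/\varepsilon$, and $|(W,c_1\times v)|\le c_\partial\|\nabla z\|\|v\|$. Hence also $N(z)\le(3\Lambda+\mathrm{Pe}_\partial)\|z\|_V$. Now use (5.1).

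(b) By (a), we may assume $\mathrm{Pe}_\partial\ge\max\{1,C_P/s_0\}$. Put $\ell=\sqrt\varepsilon\,C_\Omega\le C_P$ and $s=\varepsilon/c_\partial$. Then $\ell/s=\mathrm{Pe}_\partial$ and $s\le\min\{\ell,s_0\}$.

Let $z$ minimize $J(z)=s^2\|\nabla z\|^2+\|\mathsf Pz\|^2$ over $\xi+V_0$. Comparison with $\xi-v$, where $v$ comes from Lemma 5.7, gives
$$J(z)\lesssim s\|\xi\|\|\nabla\xi\|+s^2\|\nabla\xi\|^2\lesssim\varepsilon^{-1}s\ell\,\|\xi\|_V^2 .$$
Since $(I-\mathsf P)z=(I-\mathsf P)\xi$, it follows that
$$\varepsilon\|\nabla z\|^2+\varepsilon^{-1}c_\partial^2\|\mathsf Pz\|^2\lesssim\mathrm{Pe}_\partial\|\xi\|_V^2,\qquad\|z\|\lesssim C_\Omega\|\xi\|_V. \tag{5.7}$$

The minimizer satisfies the hypothesis of Lemma 5.6 with $k=s^{-2}$. For $v\in V_0$ we have $\operatorname{curl}(c_1\times v)\in H$, so
$$|(W,c_1\times v)|=|(\mathsf Pz,\operatorname{curl}(c_1\times v))|\le\|\mathsf Pz\|\big(c_\partial\|\nabla v\|+\sqrt d\,L\|v\|\big).$$
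With (5.7) and $\kappa C_\Omega^2\le1$, this gives
$$\|z\|_V+N(z)\lesssim\big(1+\Lambda+\mathrm{Pe}_\partial^{1/2}\big)\|\xi\|_V.$$
Minimizing the right-hand side over the coset of $\xi$ proves (b). ∎

## 6. Particular examples

Let all discrete functions be piecewise polynomials of degree at most $l$. Let $V(\mathcal T)$ contain the continuous piecewise linear fields in $V$. The element and face residuals are
$$\begin{aligned}
r_K^y&=f+u_h+\varepsilon\Delta y_h-c\cdot\nabla y_h-\kappa y_h-\nabla p_h,&\quad j_\gamma^y&=-\varepsilon[\nabla y_h]n_\gamma+[p_h]n_\gamma,\\
r_K^w&=y_h-y_\Omega+\varepsilon\Delta w_h+c\cdot\nabla w_h-\kappa w_h+\nabla q_h,&\quad j_\gamma^w&=-\varepsilon[\nabla w_h]n_\gamma-[q_h]n_\gamma .
\end{aligned}$$
With parameters $\tau_K\ge0$, we take
$$\mathcal S(\xi)=-\sum_K\tau_K(r_K^y,c\cdot\nabla\xi)_K,\qquad\mathcal Q(\xi)=\sum_K\tau_K(r_K^w,c\cdot\nabla\xi)_K .$$
We consider two families of schemes.

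**Scheme A** is that of [2, §6]. Velocities are piecewise linear, and pressures are piecewise constant. With $\tau_\gamma>0$,
$$\mathcal H(\phi)=\sum_\gamma\tau_\gamma h_\gamma([p_h],[\phi])_\gamma,\qquad\mathcal K(\phi)=-\sum_\gamma\tau_\gamma h_\gamma([q_h],[\phi])_\gamma .$$

**Scheme B.** The space $Q(\mathcal T)+\mathbb R$ contains a partition of unity $\{\lambda\}$, consisting either of the hat functions or of the indicator functions of the elements. With $\tau_K'\ge0$,
$$\mathcal H(\phi)=-\sum_K\tau_K'(r_K^y,\nabla\phi)_K,\qquad\mathcal K(\phi)=-\sum_K\tau_K'(r_K^w,\nabla\phi)_K .$$
This covers Taylor–Hood, MINI, $\mathbb P_2$–$\mathbb P_0$ and equal-order SUPG/PSPG methods.

We write out the state equation only, dropping the superscript $y$, and put $g=\nabla\cdot y_h$. For the adjoint equation replace $(y_h,p_h,c)$ by $(w_h,-q_h,-c)$ and use $r_K^w$, $j_\gamma^w$.

### 6.1. Fully computable estimators

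We bound the residual by a partition of unity, in the spirit of [16]. If $x_0$ is the vertex of $K$ opposite to the face $\gamma$, the divergence theorem gives
$$\frac1{|\gamma|}\int_\gamma v=\frac1{|K|}\int_Kv+\frac1{d|K|}\int_K(x-x_0)\cdot\nabla v. \tag{6.1}$$

For $\xi\in V$, let $\xi_i$ be its mean over $\omega_i$ if $i$ is an interior vertex, and let $\xi_i=0$ otherwise. Then $\|\xi-\xi_i\|_{\omega_i}\le C_i\|\nabla\xi\|_{\omega_i}$ with
$$C_i^2=\pi^{-2}\max_{K\subset\omega_i}h_K^2+4d^{-2}|\omega_i|\sum_{K\subset\omega_i}h_K^2/|K| .$$
To see this, use the Poincaré constant $h_K/\pi$ on each element [5]. Then compare each element mean with the mean over one fixed face, applying (6.1) along a chain of adjacent elements. If $i$ is a boundary vertex, choose that face on $\partial\Omega$.

Set $m_i=\min\{C_i/\sqrt\varepsilon,1/\sqrt\kappa\}$. Define $r_i=(\lambda_i+\tau_Kc\cdot\nabla\lambda_i)r_K$ on each $K\subset\omega_i$, and
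$$\rho_i=m_i\|r_i\|_{\omega_i}+\sum_{\gamma\ni i}\Big(\frac{|\gamma|}{|K^+|}\,m_i\Big(m_i+\frac{2h_{K^+}}{d\sqrt\varepsilon}\Big)\Big)^{1/2}\|\lambda_ij_\gamma\|_\gamma ,$$
where the sum runs over interior faces.

**Theorem 6.1 (momentum residual).** *For both schemes, Assumption 1 holds with $\rho_y^2=(d+1)\sum_i\rho_i^2$ and its adjoint analogue.*

*Proof.* Define $R_i(\xi)=(r_i,\xi)_{\omega_i}+\sum_{\gamma\ni i}(\lambda_ij_\gamma,\xi)_\gamma$. Since $\sum_i\lambda_i=1$, integration by parts gives $R_y=\sum_iR_i$. For an interior vertex and a constant vector $b$, (4.1) gives
$$R_i(b)=\langle R_y,\lambda_ib\rangle-\mathcal S(\lambda_ib)=0.$$
Hence $\langle R_y,\xi\rangle=\sum_iR_i(\xi-\xi_i)$.

We have $\|\xi-\xi_i\|_{\omega_i}\le m_i\|\xi\|_{V,\omega_i}$. Applying (6.1) to $|\xi-\xi_i|^2$ bounds the face terms, so that $|R_i(\xi-\xi_i)|\le\rho_i\|\xi\|_{V,\omega_i}$. Each element lies in $d+1$ stars, and the Cauchy–Schwarz inequality concludes the proof. ∎

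To bound the defect we use a result of Guzmán and Neilan [9]. Every polynomial $g_K$ of degree $n$ with zero mean on a simplex $K$ is the divergence of a field $z_K\in H_0^1(K)^d$ that is piecewise polynomial of degree $n+1$ on the barycentric split of $K$. Fixing the construction on a reference simplex and scaling gives
$$h_K^{-1}\|z_K\|_K+\|\nabla z_K\|_K\lesssim\|g_K\|_K.$$
Correcting a normal face bubble in this way gives a computable $\psi_\gamma\in H^1_0(\omega_\gamma)^d$ with
$$\nabla\cdot\psi_\gamma=\pm|K^\pm|^{-1}\ \text{ on }K^\pm,\qquad h_\gamma^{-2}\|\psi_\gamma\|^2+\|\nabla\psi_\gamma\|^2\lesssim h_\gamma^{-d}. \tag{6.2}$$

For Scheme A we convert pressure jumps into mass fluxes, an idea found in Barrenechea and Valentin [4]. Let $\Phi_\gamma=-\tau_\gamma h_\gamma|\gamma|[p_h]$ and
$$\delta_\gamma^2=(d+1)\Phi_\gamma^2\Big(\|\psi_\gamma\|_V^2+\min\big\{\kappa^{-1}\|c\cdot\nabla\psi_\gamma\|^2,\ \varepsilon^{-1}\big\||c|\psi_\gamma\big\|^2\big\}\Big).$$
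If $\kappa=0$, the minimum means its second entry.

For Scheme B, let $\bar r_K$ be the mean of $r_K$, and define $g_\lambda=\lambda g-\tau_K'\bar r_K\cdot\nabla\lambda$ elementwise. By (4.1), $g_\lambda$ has zero mean on $\omega_\lambda=\operatorname{supp}\lambda$. Match its element means by the fields $\psi_\gamma$ along a spanning tree of the elements of $\omega_\lambda$, and correct on each element by [9]. With $h$ the diameter of $\omega_\lambda$, this gives $z_\lambda\in H_0^1(\omega_\lambda)^d$ such that
$$\nabla\cdot z_\lambda=g_\lambda,\qquad h^{-1}\|z_\lambda\|+\|\nabla z_\lambda\|\lesssim\|g_\lambda\|. \tag{6.3}$$
Let $\delta_\lambda^2=(d+1)\|z_\lambda\|_V^2$, and let $\bar G$ be either upper bound for $G$ from Theorem 5.5.

**Theorem 6.2 (divergence defect).** *Assumption 2 holds with*
$$\delta_y^2=\sum_\gamma\delta_\gamma^2\quad\text{for Scheme A},\qquad \delta_y^2=\bar G^2\sum_\lambda\delta_\lambda^2\quad\text{for Scheme B},$$
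*and with their adjoint analogues.*

*Proof.* The discrete continuity equation holds trivially for constant test functions.

For Scheme A we may therefore test it with the indicator function of each element. This shows that $z=\sum_\gamma\Phi_\gamma\psi_\gamma$ has divergence $g$. We estimate each term
$$(c\cdot\nabla\psi_\gamma,v)=-(\psi_\gamma,c\cdot\nabla v)$$
by the better of its two forms. Each element lies in at most $d+1$ face patches, so $\|z\|_V^2+N(z)^2\le\sum_\gamma\delta_\gamma^2$.

For Scheme B, $\sum_\lambda g_\lambda=g$. Hence $z=\sum_\lambda z_\lambda$ lies in $y_h+V_0$, and $D(y_h)\le G\|z\|_V$. The same overlap count finishes the proof. ∎

With $\bar G$ from Theorem 5.5(a), the estimator $\Upsilon$ contains no unknown constant, in two or three dimensions.

### 6.2. Local efficiency

We impose the usual size conditions
$$\tau_K\|c\|_{L^\infty(K)}\lesssim h_K,\qquad\tau_K'\lesssim m_K^2,\qquad\tau_\gamma\big(\varepsilon+\|c\|_{L^\infty(\omega_\gamma)}h_\gamma+\kappa h_\gamma^2\big)\lesssim1. \tag{6.4}$$
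For fixed $c$ and $\kappa$, the choices $\tau_K=h_K^2$ and $\tau_\gamma=1$ of [2] satisfy them uniformly in $\varepsilon\le1$.

For a patch $\omega$, let $\mathcal E_\omega^2$ be $\mathcal E^2$ with all norms localized to $\omega$, plus $\|e_y\|_\omega^2+\|e_w\|_\omega^2$. Let $\Pi_l$ be the elementwise $L^2$ projection onto polynomials of degree $l$, and set
$$\mathrm{osc}_\omega^2=\sum_{K\subset\omega}m_K^2\big(\|r^y_K-\Pi_lr^y_K\|_K^2+\|r^w_K-\Pi_lr^w_K\|_K^2\big).$$

**Theorem 6.3 (local efficiency).** *Assume (6.4). The indicators $\rho_i$, $\delta_\gamma$, $\delta_\lambda$, their adjoint analogues, and $\|\tilde u-u_h\|_K$ are each $\lesssim\mathcal E_\omega+\mathrm{osc}_\omega$. Here $\omega$ is $\omega_i$, $\omega_\gamma$, $\omega_\lambda$ or $K$, respectively. Consequently*
$$\mathcal E\le\Upsilon\lesssim\mathcal E+\mathrm{osc}_\Omega\quad\text{(Scheme A)},\qquad\mathcal E\le\Upsilon\lesssim\bar G\,(\mathcal E+\mathrm{osc}_\Omega)\quad\text{(Scheme B)}.$$
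*The constants depend only on $d$, $l$, the shape regularity, the constants in (6.4), and upper bounds for $C_\Omega$ and $\vartheta^{-1}$.*

*Proof.* **Step 1.** We use Verfürth's bubble functions [17], with the face bubbles squeezed to width $\sqrt\varepsilon\,m_\gamma$. They give
$$m_K\|r_K\|_K\lesssim\|R_y\|_{*,K}+\mathrm{osc}_K,\qquad\varepsilon^{-1/4}m_\gamma^{1/2}\|j_\gamma\|_\gamma\lesssim\|R_y\|_{*,\omega_\gamma}+\mathrm{osc}_{\omega_\gamma}. \tag{6.5}$$
By (5.4), $\|R_y\|_{*,\omega}\lesssim\mathcal E_\omega$. By (6.4), $|r_i|\lesssim|r_K|$. The weight of $\|\lambda_ij_\gamma\|_\gamma$ in $\rho_i$ is $\lesssim\varepsilon^{-1/4}m_\gamma^{1/2}$. This bounds $\rho_i$. The control indicator is bounded by (5.5).

**Step 2.** Since $g=-\nabla\cdot e_y$, we have $\sqrt\varepsilon\|g\|_K\lesssim\|e_y\|_{V,K}$. With the element bubble $b_K$,
$$\|g\|_K^2\lesssim(g,b_Kg)_K=(e_y,\nabla(b_Kg))_K\lesssim h_K^{-1}\|e_y\|_K\|g\|_K .$$
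Together these give
$$h_Km_K^{-1}\|g\|_K\lesssim\|e_y\|_{V,K}. \tag{6.6}$$
For Scheme B, (6.3) implies
$$\delta_\lambda\lesssim\sum_{K\subset\omega_\lambda}\big(h_Km_K^{-1}\|g\|_K+\tau_K'm_K^{-1}\|r_K\|_K\big).$$
The claim for $\delta_\lambda$ follows from (6.4)–(6.6).

**Step 3.** For Scheme A, write $h=h_\gamma$ and $m=m_\gamma$, and note that $\varepsilon+\kappa h^2\approx h^2/m^2$. By (6.2) and (6.4),
$$\delta_\gamma^2\lesssim\tau_\gamma^2h\big(\varepsilon+\kappa h^2+\|c\|_{L^\infty(\omega_\gamma)}^2m^2\big)\|[p_h]\|_\gamma^2\lesssim m^2h^{-1}\|[p_h]\|_\gamma^2 .$$
The tangential derivatives of $y_h$ do not jump. Hence $[\nabla y_h]n_\gamma\cdot n_\gamma=[g]$, and
$$[p_h]=j_\gamma\cdot n_\gamma+\varepsilon[g].$$
Using $m\le h/\sqrt\varepsilon$, we obtain
$$\delta_\gamma^2\lesssim\varepsilon^{-1/2}m\|j_\gamma\|_\gamma^2+\varepsilon\|g\|_{\omega_\gamma}^2.$$
Both terms are bounded by (6.5) and (6.6).

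**Step 4.** The patches have bounded overlap. Testing $F\in V^*$ with the sum of its local Riesz representatives gives $\sum_\omega\|F\|_{*,\omega}^2\lesssim\|F\|_*^2$. Thus $\sum_\omega\mathcal E_\omega^2\lesssim\mathcal E^2$, and the global bounds follow. ∎

**Remark 6.4 (comparison with [2]).** Fix $\kappa,\vartheta,\varrho>0$ and $c\neq0$, and let $\varepsilon\to0$ in Scheme A. Put $C_{\rm is}=\beta^{-1}(\varepsilon+\kappa C_P^2)^{1/2}$.

The three coefficients $\mathfrak C_y,\mathfrak C_w,\mathfrak C_u$ of [2, Theorem 5.1] are all $\gtrsim C_{\rm is}^2(1+\mathrm{Pe})^2\gtrsim\varepsilon^{-1}$. By the proof of [2, Theorem 6.1], the state estimator there is at least $\|R_y\|_*$. It is also at least $C_{\rm is}(1+\mathrm{Pe})\|g\|\ge D(y_h)$. The same holds for the adjoint estimator.

By Theorem 5.3, the bound of [2] for $\mathcal E_\varrho$ is therefore $\gtrsim\varepsilon^{-1/2}\mathcal E$ for all data. Our bound for the same quantity is $\lesssim\mathcal E+\mathrm{osc}_\Omega$.

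## 7. Examples

We take $\Omega=(0,1)^2$ and write $\operatorname{curl}\psi=(\partial_2\psi,-\partial_1\psi)$. Let $v\in V_0$, $\phi\in L^2(\Omega)$ and $z\in\xi+V_0$. Then
$$\langle\nabla\phi,\xi\rangle=\langle\nabla\phi-c\cdot\nabla v,z\rangle-(c\cdot\nabla z,v).$$
Hence
$$\langle\nabla\phi,\xi\rangle\le D(\xi)\big(\|\nabla\phi-c\cdot\nabla v\|_*^2+\|v\|_V^2\big)^{1/2}. \tag{7.1}$$
The first two examples show that both terms in Theorem 5.5(b) are needed.

**Example 7.1 (an interior vortex).** Let $v=\chi(|x-x_0|)(x-x_0)^\perp$ be a fixed nonzero smooth vortex with compact support in $\Omega$. Then
$$v\cdot\nabla v=-\chi^2\,(x-x_0)=\nabla\phi_0$$
for a radial function $\phi_0$.

Take $c=tv$ with $t>0$, so that $\mathrm{Pe}_\partial=0$. Apply (7.1) with $\phi=t\phi_0$ and $\xi=\nabla\phi_0\in V$. This gives $t\lesssim G\,(\varepsilon+\kappa)\lesssim G\,C_\Omega^{-2}$. Thus $G\gtrsim\Lambda$ for all $t$, $\varepsilon$ and $\kappa$.

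**Example 7.2 (an inflow boundary).** Let $k$ be a large even integer, and set
$$h=1/k,\qquad\varepsilon=h^2,\qquad\kappa=1,\qquad c=(1,0).$$
Then $C_\Omega=1$, $\Lambda=0$ and $\mathrm{Pe}_\partial=k$.

Fix a smooth function $\chi$ that equals $1$ on $[0,\frac12]\times[\frac14,\frac34]$ and vanishes near the three sides other than $\{x_1=0\}$. With $\alpha=k/(k-1)$, put
$$\psi=\chi\sin(kx_2)\big(1-\alpha e^{-kx_1}+(\alpha-1)e^{-k^2x_1}\big),\qquad\phi=-\alpha k\chi\cos(kx_2)e^{-kx_1}.$$
The last factor of $\psi$ has a double zero at $x_1=0$, so $v=\operatorname{curl}\psi\in V_0$.

Split $v=v_1+v_2+v_3$ according to the three summands of that factor. Differentiation gives
$$\|v_j\|+h\|\nabla v_j\|\lesssim k\quad(j=1,2,3),\qquad\|\partial_1v_1\|\lesssim k,\qquad\|v_3\|\lesssim1 .$$
In particular, $\|\partial_1v_3\|_*\le k\|v_3\|\lesssim k$. Next,
$$\operatorname{curl}\big(\sin(kx_2)e^{-kx_1}\big)=-\nabla\big(\cos(kx_2)e^{-kx_1}\big).$$
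Only terms containing derivatives of $\chi$ therefore survive in $\partial_1v_2-\nabla\phi$, and they are $O(ke^{-kx_1})$. We conclude that
$$\|\nabla\phi-c\cdot\nabla v\|_*+\|v\|_V\lesssim k. \tag{7.2}$$

Mesh $\Omega$ by squares of side $h$, cut by parallel diagonals, and fix an integer $M\ge1$. Let $b_j\ge0$ be the quadratic bubble of height one of the edge $[Mh,(M+1)h]\times\{jh\}$. Define
$$y_h=\sum_j(b_j,0),$$
where the sum runs over the integers $j$ with $jh\in[\frac13,\frac23]$ and $\operatorname{dist}(j,2\pi\mathbb Z)\le\frac12$. The number of terms is of order $k$, so $\|y_h\|_V\approx k^{-1/2}$.

On the support of $y_h$ we have $\partial_1\phi\ge k^2e^{-M-1}\cos(3/2)$. Thus $\langle\nabla\phi,y_h\rangle\gtrsim k$. By (7.1) and (7.2),
$$D(y_h)\gtrsim1, \tag{7.3}$$
with a constant depending only on $M$. Hence $G\gtrsim\mathrm{Pe}_\partial^{1/2}$.

The last example also gives a lower bound for all local estimators. Keep its coefficients and mesh, and let $\vartheta=1$ and $\mathsf a<0<\mathsf b$. Consider the unstabilized $\mathbb P_2$–$\mathbb P_0$ scheme with piecewise constant controls. Its solution is unique, since it solves a strictly convex discrete problem with a stable pair.

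For an integer $r\ge0$, we call $\eta=(\sum_K\eta_K^2)^{1/2}$ a *local estimator of radius $r$* if it has two properties.

- Each $\eta_K$ depends on $f$, $y_\Omega$ and the discrete solution only through their values within distance $rh$ of $K$.
- This dependence is invariant under translations of the mesh, among neighborhoods that do not meet $\partial\Omega$.

Arbitrary dependence on $\Omega$, $h$ and the coefficients is allowed.

**Theorem 7.3 (optimality of the gap).** *For every $r$ there is $c_r>0$ such that the following holds for all large even $k$. If a local estimator of radius $r$ satisfies $\mathcal E\le\eta\le\Gamma\mathcal E$ for all piecewise quadratic $f$ and $y_\Omega$, then*
$$\Gamma\ge c_r\,\varepsilon^{-1/4}.$$

*Proof.* **Step 1.** Let $y_h$ be the field of Example 7.2 with $M=2r+4$, and let $y_h'$ be its translate by $(\frac12,0)$. Each bubble is tangential to its edge. The divergences of both fields therefore have zero mean on every element.

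For $\xi\in\{y_h,y_h'\}$, define a piecewise quadratic field $f_0$ by
$$(f_0,\zeta)_K=\varepsilon(\nabla\xi,\nabla\zeta)_K\qquad\forall\zeta\in\mathbb P_2(K)^2 .$$
Choose $f=f_0+\partial_1\xi+\xi$ and $y_\Omega=\xi$. The discrete solution is then $(\xi,0,0,0,0)$, with $R_w=0$ and $\eta_u=0$. An inverse estimate gives
$$\|R_y\|_*\le\|f_0\|+\|\xi\|_V\lesssim k^{-1/2}.$$

**Step 2.** The estimator takes the same value for the two problems. Indeed, $\eta=0$ for zero data, so elements whose neighborhoods miss the support of $\xi$ contribute nothing. The remaining neighborhoods do not meet $\partial\Omega$, and they correspond to each other under the translation.

**Step 3.** For the first problem, Lemma 5.2 and (7.3) give $\mathcal E\ge D(y_h)\gtrsim1$.

**Step 4.** For the second problem, $\xi=y_h'$ is supported in $B=[\frac14,\frac34]^2$. Let $\varphi$ be the Newtonian potential with $\Delta\varphi=\nabla\cdot\xi$ in $\mathbb R^2$. Then $\|\nabla\varphi\|\le\|\xi\|$ and $\|\nabla^2\varphi\|\le\|\nabla\xi\|$.

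Fix $\chi_0\in C_c^\infty(\Omega)$ equal to $1$ near $B$. On the support of $\nabla\chi_0$ we have $|\varphi|+|\nabla\varphi|\lesssim\|\xi\|$. Thus $z_0=\nabla(\chi_0\varphi)\in V$ satisfies
$$\|z_0\|_V\lesssim\|\xi\|_V,\qquad\|\nabla\cdot(\xi-z_0)\|\lesssim\|\xi\|.$$
Moreover $N(z_0)=0$, because $\partial_1z_0$ is a gradient.

The inf–sup condition provides $z_1\in\xi-z_0+V_0$ with $\|\nabla z_1\|\lesssim\|\xi\|$. Taking $z=z_0+z_1$ in (5.1) gives $D(\xi)\lesssim\|\xi\|_V\lesssim k^{-1/2}$. By Theorem 5.3, $\mathcal E\lesssim k^{-1/2}$ for this problem.

Steps 2–4 yield $1\lesssim\eta\lesssim\Gamma k^{-1/2}$. Since $k^{1/2}=\varepsilon^{-1/4}$, the theorem follows. ∎

The oscillation vanishes for these data. The Scheme B indicators of Section 6 are local, and by Theorems 5.5(b) and 6.3 they attain the order $\varepsilon^{-1/4}$. This exponent is therefore optimal.
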